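\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sm}{\setminus}
\newcommand{\dmt}{{[d-t]}}

\begin{document}

\title{Rigidity of dense frameworks in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a graph with $n\geq d+2$ vertices and minimum degree at least $\frac{n+d}{2}-1$ is generically rigid in $\R^d$ if and only if it has at least $dn-\binom{d+1}{2}$ edges. The degree bound is best possible, and the result implies the minimum degree conjecture of M.~Krivelevich, A.~Lew and P.~Michaeli for all $n$ and $d$. We obtain an equally sharp characterisation of global rigidity. We then characterise the rigid linearly-constrained frameworks on these graphs, with no restriction on the number of constraints at a vertex, and confirm a second conjecture of the same authors, on the largest dimension in which a random graph is rigid.
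\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A \emph{(bar-joint) framework} $(G,p)$ in $\R^d$ consists of a simple graph $G=(V,E)$ and a point $p_v\in\R^d$ for each $v\in V$. It is \emph{globally rigid} if every framework in $\R^d$ with the same graph and edge lengths is congruent to it, and \emph{rigid} if this holds for all such frameworks which are sufficiently close to it. A collection of vectors is \emph{generic} if its coordinates are algebraically independent over $\bQ$. For generic $p$ both properties are determined by $G$ and $d$, see \cite{AR,GHT}, so we may speak of a graph being rigid or globally rigid in $\R^d$.

The \emph{infinitesimal motions} of $(G,p)$ are the solutions $\dot p:V\to\R^d$ of
\begin{equation}\label{eq:bar}
(p_u-p_v)\cdot(\dot p_u-\dot p_v)=0\quad\mbox{for all $uv\in E$.}
\end{equation}
Let $r_d(G)$ be the rank of this system for generic $p$. If $G$ has $n\geq d+1$ vertices then
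\begin{equation}\label{eq:maxwell}
r_d(G)\leq\min\left\{|E|,\ dn-\tbinom{d+1}{2}\right\},
\end{equation}
and $G$ is rigid in $\R^d$ exactly when $r_d(G)=dn-\binom{d+1}{2}$. Counting conditions of this kind characterise rigidity when $d\leq2$, see \cite{Lam}, but fail to do so when $d\geq 3$. It is a basic problem to find families of graphs for which they remain sufficient in every dimension. We refer to \cite{CJJT} for a survey.

One such family comes from linear constraints. A \emph{looped simple graph} $G=(V,E,L)$ is a simple graph together with a set $L$ of loops, several of which may be at the same vertex. A \emph{linearly-constrained framework} $(G,p,q)$ assigns in addition a vector $q_e\in\R^d$ to each loop $e$. Its infinitesimal motions are the solutions of \eqref{eq:bar} which satisfy $q_e\cdot\dot p_v=0$ whenever $e$ is a loop at $v$. It is \emph{infinitesimally rigid} if it has no nonzero infinitesimal motion. Streinu and Theran \cite{ST} determined which graphs have such a realisation in $\R^2$. The following higher dimensional result was proved by Cruickshank, Guler, Jackson and Nixon \cite{CGJN} under the extra hypothesis $d\geq t(t-1)$, and in general by Jackson, Nixon and Tanigawa \cite{JNT}. Here $G^{[k]}$ is $G$ with $k$ further loops at every vertex. A graph on $V$ is \emph{$(t,0)$-tight} if each $X\subseteq V$ induces at most $t|X|$ edges and loops, with equality when $X=V$.

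\begin{thm}\label{thm:known}
Let $G$ be a looped simple graph and $d,t$ be positive integers with $d\geq 2t$. Then $G^\dmt$ has an infinitesimally rigid linearly-constrained realisation in $\R^d$ if and only if $G$ has a $(t,0)$-tight spanning subgraph.
\end{thm}

Theorem \ref{thm:known} needs at least $d/2$ loops at every vertex. We will show that counting also suffices when every vertex has many neighbours, even if there are no loops at all. Let $\delta(G)$ denote the minimum degree of a simple graph $G$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $G=(V,E)$ be a simple graph with $n\geq d+2$ vertices and $\delta(G)\geq\frac{n+d}{2}-1$. Then equality holds in \eqref{eq:maxwell}. In particular, $G$ is rigid in $\R^d$ if and only if $|E|\geq dn-\binom{d+1}{2}$.
\end{thm}

The same proof characterises global rigidity.

\begin{thm}\label{thm:global}
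Let $d\geq1$ and let $G=(V,E)$ be a simple graph with $n\geq d+2$ vertices and $\delta(G)\geq\frac{n+d-1}{2}$. Then $G$ is globally rigid in $\R^d$ if and only if $|E|>dn-\binom{d+1}{2}$.
\end{thm}

Both degree bounds are best possible for all $n\geq d+4$. To see this, take the union of two complete graphs whose orders differ by at most one. If they share $d-1$ vertices then the union has minimum degree $\lceil\frac{n+d}{2}\rceil-2$ and at least $dn-\binom{d+1}{2}$ edges, but is not rigid. If they share $d$ vertices then it has minimum degree $\lceil\frac{n+d-1}{2}\rceil-1$ and more than $dn-\binom{d+1}{2}$ edges, but is not globally rigid.

Since $|E|\geq n\delta(G)/2$, Theorem \ref{thm:main} proves a conjecture of Krivelevich, Lew and Michaeli \cite{KLMdeg}. (When $n=d+1$ the hypothesis below forces $G$ to be complete.)

\begin{cor}\label{cor:KLM}
Let $1\leq d<n$. Every simple graph $G$ on $n$ vertices with
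$$\delta(G)\geq\max\left\{\frac{n+d}{2}-1,\ 2d-\frac{d(d+1)}{n}\right\}$$
is rigid in $\R^d$.
\end{cor}

The conjecture was verified for $d=O(\sqrt n)$ in \cite{KLMdeg}. Jord\'an, Liu and Vill\'anyi \cite{JLV} proved it for $n\geq29d$ and for $d\leq 3$, and showed that minimum degree $n/2+d$ is always sufficient. Haslegrave, Michaeli and Nixon \cite{HMN} recently obtained results at the other end of the range, where the complement of $G$ has bounded degree. Theorem \ref{thm:main} is stronger than the conjecture, since it does not require the edge count to be forced by the minimum degree.

We next return to linear constraints. For the graphs of Theorem \ref{thm:main} we can allow any number of loops, distributed in any way.

\begin{thm}\label{thm:lin}
Let $G=(V,E,L)$ be a looped simple graph with $n\geq d+2$ vertices and $\delta(G-L)\geq\frac{n+d}{2}-1$. Then $G$ has an infinitesimally rigid linearly-constrained realisation in $\R^d$ if and only if, for all $X\subseteq V$ with $|X|\leq d+1$,
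\begin{enumerate}
\item[(a)] at least $d|V\sm X|$ edges and loops are incident with $V\sm X$, and
\item[(b)] at least $\binom{d+1-|X|}{2}$ loops are incident with $V\sm X$.
\end{enumerate}\end{thm}

This gives a counterpart of Theorem \ref{thm:known} which holds for every $t$.

\begin{cor}\label{cor:lin}
Let $G$ be as in Theorem \ref{thm:main} and $1\leq t\leq d$. Then $G^\dmt$ has an infinitesimally rigid linearly-constrained realisation in $\R^d$ if and only if $|E|\geq tn$ and $(d-t)n\geq\binom{d+1}{2}$.
\end{cor}

Our last result concerns the random graph $G(n,\lambda)$, in which each edge is present independently with probability $\lambda=\lambda(n)$. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. The edge count allows $G(n,\lambda)$ to be rigid in dimensions up to about $(1-\sqrt{1-\lambda})n$. Krivelevich, Lew and Michaeli \cite{KLMpart} conjectured that this bound is asymptotically attained, and we confirm their conjecture.

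\begin{thm}\label{thm:random}
Fix $0<\varepsilon<1$. Suppose that $\lambda n/\log n\to\infty$ and $1\leq d\leq(1-\varepsilon)(1-\sqrt{1-\lambda})n$. Then $G(n,\lambda)$ is rigid in $\R^d$ with high probability.
\end{thm}

Peled and Peleg \cite{PP} proved this when $\lambda=o(n^{-1/2})$. Bounds with weaker constants for larger $\lambda$ are given in \cite{JLV,KLMcomb}.

\section{Bar-joint frameworks}\label{sec:bar}

We will deduce Theorems \ref{thm:main} and \ref{thm:global} from an inequality which needs no hypothesis on the degrees. Throughout this section $G=(V,E)$ is a simple graph with $V=\{1,\ldots,n\}$ and $n\geq d+2$, and $H$ is its complement. We put
$$m=n-d-1\qquad\mbox{and}\qquad f_d(G)=dn-\tbinom{d+1}{2}-r_d(G).$$
Thus $f_d(G)$ is the number of degrees of freedom of $G$.

Given $p:V\to\R^d$, let $P$ be the $n\times(d+1)$ matrix with rows $(p_v,1)$. A \emph{stress matrix} of $(G,p)$ is a symmetric $n\times n$ matrix $\Omega$ such that $\Omega P=0$ and $\Omega_{uv}=0$ for all $uv\in E(H)$. The stress matrices correspond bijectively to the linear dependencies among the equations \eqref{eq:bar}. For generic $p$ they therefore form a space of dimension $|E|-r_d(G)$. Their maximum rank is at most $m$ and is the same for all generic $p$, see \cite{GHT}.

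\begin{thm}\label{thm:ineq}
Suppose that $r_d(G)<|E|$, and let $m-k$ be the maximum rank of a stress matrix of a generic realisation of $G$ in $\R^d$. Then
$$2f_d(G)\leq k\,(n+d-2-2\delta(G)).$$
\end{thm}

The proof has three steps. We first express stress matrices as quadratic forms on $\R^m$. We then perturb a form of maximum rank and examine the terms of first and second order. Finally we pass to leading terms, which turns this information into an edge count for a subgraph of $H$.

The first step is Gale duality, as used in \cite{Alf,BDGGL,JT}. The first order calculation is familiar from the theory of global rigidity \cite{Con,GHT}. The idea of taking an element of maximum rank and counting the ways in which its kernel can move is borrowed from Schofield's work on quiver representations \cite{Sch}.

\subsection*{Stresses as quadratic forms}
We identify a symmetric $m\times m$ matrix $\sigma$ with the form $\sigma(y,z)=y^T\sigma z$, and give the space $\Sym_m$ of these matrices the trace inner product. For $a:V\to\R^m$ let
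$$S(a)=\{\sigma\in\Sym_m:\ \sigma(a_u,a_v)=0\mbox{ for all }uv\in E(H)\}.$$
Let $\R^H$ be the space of symmetric $n\times n$ matrices $D$ with $D_{uv}=0$ unless $uv\in E(H)$. Define $\Phi:\R^H\to\Sym_m$ by $\Phi(D)=\sum_{u,v}D_{uv}a_ua_v^T$, where the sum is over ordered pairs. Then $\langle\sigma,\Phi(D)\rangle=\sum_{u,v}D_{uv}\sigma(a_u,a_v)$, so the image of $\Phi$ is $S(a)^\perp$.

\begin{lem}\label{lem:gale}
There are generic maps $a:V\to\R^m$ and $p:V\to\R^d$ and a rank preserving linear bijection from $S(a)$ to the space of stress matrices of $(G,p)$. For this choice of $a$ we have $\dim\ker\Phi=f_d(G)$.
\end{lem}

\begin{proof}
Choose matrices $Z,Z_1,Z_2$ of sizes $(d+1)\times m$, $m\times m$ and $(d+1)\times(d+1)$ whose entries are together algebraically independent, and put
$$A=\begin{pmatrix}I\\ Z\end{pmatrix}Z_1,\qquad Q=\begin{pmatrix}-Z^T\\ I\end{pmatrix}Z_2.$$
Each of $A$ and $Q$ has algebraically independent entries, and $A^TQ=0$. Let $a_v^T$ be row $v$ of $A$, and let $\Lambda$ be the diagonal matrix whose diagonal is the last column of $Q$. Then $P=\Lambda^{-1}Q$ has rows $(p_v,1)$ for a generic $p$, and the columns of $\Lambda A$ are a basis of $\ker P^T$. Hence $\sigma\mapsto\Lambda A\sigma A^T\Lambda$ is a rank preserving bijection from $\Sym_m$ to the symmetric matrices $\Omega$ with $\Omega P=0$. It maps $S(a)$ onto the stress matrices.

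It follows that $\dim S(a)=|E|-r_d(G)$. Since $\binom n2-\binom{m+1}{2}=dn-\binom{d+1}{2}$, we obtain
\[
\dim\ker\Phi=|E(H)|-\tbinom{m+1}{2}+|E|-r_d(G)=f_d(G).\qedhere
\]
\end{proof}

\subsection*{Perturbing a stress}
Assume from now on that $r_d(G)<|E|$, and fix $a$ as in Lemma \ref{lem:gale}. Choose $\sigma\in S(a)$ of maximum rank $\rho$ and let $K=\ker\sigma$. Then $\rho\geq1$ and $\dim K=m-\rho=k$.

A \emph{deformation} is a pair $(x,\sigma')$, with $x:V\to\R^m$ and $\sigma'\in\Sym_m$, such that
\begin{equation}\label{eq:def}
\sigma'(a_u,a_v)+\sigma(x_u,a_v)+\sigma(a_u,x_v)=0\quad\mbox{for all $uv\in E(H)$.}
\end{equation}
The next lemma is the only place in which we use the genericity of $a$.

\begin{lem}\label{lem:curve}
\begin{enumerate}
\item[(a)] There is a linear map $x\mapsto\sigma'_x$ such that $(x,\sigma'_x)$ is a deformation for every $x:V\to\R^m$.
\item[(b)] For every deformation $(x,\sigma')$ there is a smooth curve $\sigma_\tau\in S(a+\tau x)$, defined for $\tau$ near zero, with $\sigma_\tau=\sigma+\tau\sigma'+O(\tau^2)$. The restriction of $\sigma_\tau$ to $K\times K$ is $O(\tau^2)$, so $\sigma'$ vanishes on $K\times K$. If $K\subseteq\ker\sigma'$ then this restriction is $O(\tau^4)$.
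\end{enumerate}
\end{lem}

\begin{proof}
For $b:V\to\R^m$, the space $S(b)$ is the kernel of a matrix whose entries are integer polynomials in $b$. Every minor of this matrix which vanishes at $a$ vanishes identically. Cramer's rule therefore gives rational functions $\sigma^1(b),\ldots,\sigma^s(b)$ over $\bQ$ which are defined and form a basis of $S(b)$ for all $b$ near $a$.

The minors of order $\rho+1$ of $\sum_ic_i\sigma^i(b)$ are polynomials in $c_1,\ldots,c_s$. Their coefficients are rational functions of $b$ over $\bQ$ which vanish at $a$, and hence vanish identically. Thus every element of $S(b)$ has rank at most $\rho$ when $b$ is near $a$.

Write $\sigma=\sum_ic_i\sigma^i(a)$ and let $\sigma'_x$ be the derivative of $\sum_ic_i\sigma^i(a+\tau x)$ at $\tau=0$. It is linear in $x$, and differentiating the equations which define $S(a+\tau x)$ gives \eqref{eq:def}. This proves (a).

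If $(x,\sigma')$ is any deformation then $\sigma'-\sigma'_x\in S(a)$, say $\sigma'-\sigma'_x=\sum_ic'_i\sigma^i(a)$. We take $\sigma_\tau=\sum_i(c_i+\tau c'_i)\sigma^i(a+\tau x)$, which has the required value and derivative at zero. Write
$$\sigma_\tau=\begin{pmatrix}\alpha_\tau&\beta_\tau\\ \beta_\tau^T&\gamma_\tau\end{pmatrix}$$
with respect to the decomposition $\R^m=K^\perp\oplus K$. The $\rho\times\rho$ block $\alpha_\tau$ is invertible for $\tau$ near zero and $\sigma_\tau$ has rank at most $\rho$, so $\gamma_\tau=\beta_\tau^T\alpha_\tau^{-1}\beta_\tau$. We always have $\beta_\tau=O(\tau)$, and we have $\beta_\tau=O(\tau^2)$ when $K\subseteq\ker\sigma'$. This proves (b).
\end{proof}

Let $\Sym K$ be the space of matrices in $\Sym_m$ whose columns lie in $K$. We will study the two vector spaces
\begin{align*}
\D&=\{D\in\R^H:\ \Phi(D)\in\Sym K\},\\
T&=\{x\in(\R^m)^V:\ \mbox{there is a deformation $(x,\sigma')$ with $K\subseteq\ker\sigma'$}\}.
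\end{align*}

\begin{lem}\label{lem:iso}
\begin{enumerate}
\item[(a)] $\dim\D=f_d(G)+\binom{k+1}{2}$ and $\codim T\leq k\rho$.
\item[(b)] $\sum_vD_{uv}a_v\in K$ for all $D\in\D$ and $u\in V$.
\item[(c)] $\sum_{u,v}D_{uv}\sigma(x_u,y_v)=0$ for all $D\in\D$ and $x,y\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma'\in S(a)$ then $(0,\sigma')$ is a deformation, so $\sigma'$ vanishes on $K\times K$ by Lemma \ref{lem:curve}(b). Hence $\Sym K$ is contained in $S(a)^\perp$, which is the image of $\Phi$. This gives $\dim\D=\dim\ker\Phi+\dim\Sym K=f_d(G)+\binom{k+1}{2}$.

Each $\sigma'_x$ vanishes on $K\times K$. Thus $x\in T$ whenever $\sigma'_x$ also vanishes on $K\times K^\perp$, and this imposes at most $k\rho$ linear conditions on $x$. So (a) holds.

Fix $D\in\D$ and put $w_u=\sum_vD_{uv}a_v$. Let $(x,\sigma')$ be a deformation and let $\sigma_\tau$ be given by Lemma \ref{lem:curve}(b). We have $\sum_{u,v}D_{uv}\sigma_\tau(a_u+\tau x_u,a_v+\tau x_v)=0$ since $\sigma_\tau\in S(a+\tau x)$. Expanding, we obtain
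\begin{equation}\label{eq:expand}
\langle\sigma_\tau,\Phi(D)\rangle+2\tau\sum_u\sigma_\tau(x_u,w_u)+\tau^2\sum_{u,v}D_{uv}\sigma_\tau(x_u,x_v)=0.
\end{equation}
Since $\Phi(D)\in\Sym K$, the first term depends only on the restriction of $\sigma_\tau$ to $K\times K$, and so is $O(\tau^2)$. The coefficient of $\tau$ in \eqref{eq:expand} now gives $\sum_u\sigma(x_u,w_u)=0$. This holds for all $x$ by Lemma \ref{lem:curve}(a), so $w_u\in K$ for all $u$. This proves (b).

Now suppose that $x\in T$ and choose $\sigma'$ with $K\subseteq\ker\sigma'$. The first term of \eqref{eq:expand} is $O(\tau^4)$. The second is $O(\tau^3)$, since each $w_u$ lies in the kernels of both $\sigma$ and $\sigma'$. The coefficient of $\tau^2$ gives $\sum_{u,v}D_{uv}\sigma(x_u,x_v)=0$. Since $T$ is a vector space and $D$ and $\sigma$ are symmetric, (c) follows by polarisation.
\end{proof}

\subsection*{Leading edges}
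Give each edge $uv$ of $H$ the weight $2^u+2^v$, so that distinct edges have distinct weights. The \emph{leading edge} of a nonzero $D\in\R^H$ is the heaviest edge $uv$ with $D_{uv}\neq0$. Let $F$ be the set of leading edges of the nonzero members of $\D$, and let $\deg_F(v)$ be the number of edges of $F$ at $v$. For $v\in V$ put
$$T_v=\{x_v:\ x\in T\mbox{ and }x_u=0\mbox{ for all }u<v\}\quad\mbox{and}\quad\theta_v=m-\dim T_v.$$
Gaussian elimination shows that $|F|=\dim\D$ and $\sum_v\dim T_v=\dim T$. Lemma \ref{lem:iso}(a) now gives
\begin{equation}\label{eq:counts}
|F|=f_d(G)+\tbinom{k+1}{2}\qquad\mbox{and}\qquad\sum_{v\in V}\theta_v\leq k\rho.
\end{equation}

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item[(a)] $\deg_F(v)+\theta_v\leq\deg_H(v)$ for all $v\in V$.
\item[(b)] $\theta_u+\theta_v\geq\rho$ for all $uv\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $v\in V$. Let $h$ be the dimension of the span of the linear forms $\sigma(\cdot,a_w)$ for $w\in N_H(v)$, and let $Y$ be their common kernel. Then $\dim Y=m-h$ and $K\subseteq Y$. If $x_v\in Y$ and $x_u=0$ for all $u\neq v$, then $(x,0)$ is a deformation and so $x\in T$. Hence $K\subseteq Y\subseteq T_v$ and $\theta_v\leq h$.

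For each $u$ with $uv\in F$, choose $D^u\in\D$ with leading edge $uv$. The last nonzero entry in row $v$ of $D^u$ is in column $u$, so these $\deg_F(v)$ rows are linearly independent. Each of them is supported on $N_H(v)$ and, by Lemma \ref{lem:iso}(b), is a linear dependency among the forms $\sigma(\cdot,a_w)$ with $w\in N_H(v)$. Such dependencies form a space of dimension $\deg_H(v)-h$. Hence $\deg_F(v)\leq\deg_H(v)-h\leq\deg_H(v)-\theta_v$, which proves (a).

Now let $uv$ be the leading edge of $D\in\D$. Choose any $x,y\in T$ with $x_i=0$ for $i<u$ and $y_j=0$ for $j<v$. A term $D_{ij}\sigma(x_i,y_j)$ can only be nonzero if $i\geq u$, $j\geq v$ and $2^i+2^j\leq2^u+2^v$, that is, if $i=u$ and $j=v$. Lemma \ref{lem:iso}(c) therefore gives $\sigma(x_u,y_v)=0$. Thus $T_u/K$ and $T_v/K$ are orthogonal with respect to the nondegenerate form which $\sigma$ induces on the $\rho$-dimensional space $\R^m/K$. Their dimensions are $\rho-\theta_u$ and $\rho-\theta_v$, and these must sum to at most $\rho$. This proves (b).
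\end{proof}

\subsection*{Proof of Theorem \ref{thm:ineq}}
If $F=\emptyset$ then $f_d(G)=k=0$ by \eqref{eq:counts} and the theorem holds. Hence we may assume that $F\neq\emptyset$. Let $\Delta=n-1-\delta(G)$ be the maximum degree of $H$. The function $g(z)=z/(\Delta-z)$ is increasing and convex on $[0,\Delta)$.

If $v$ is incident with $F$ then Lemma \ref{lem:lead}(a) gives $0\leq\theta_v<\Delta$ and $\theta_v\geq\deg_F(v)g(\theta_v)$. If $uv\in F$ then Lemma \ref{lem:lead}(b) gives $\rho/2\leq(\theta_u+\theta_v)/2<\Delta$, and hence $g(\theta_u)+g(\theta_v)\geq2g(\rho/2)$. We now use \eqref{eq:counts} to obtain
$$k\rho\geq\sum_{v\in V}\theta_v\geq\sum_{uv\in F}\big(g(\theta_u)+g(\theta_v)\big)\geq|F|\,\frac{2\rho}{2\Delta-\rho}.$$
Since $\rho\geq1$, this gives $2f_d(G)+k(k+1)=2|F|\leq k(2\Delta-\rho)$. The theorem follows because $2\Delta-\rho-k-1=n+d-2-2\delta(G)$.
\qed

\subsection*{Proof of Theorem \ref{thm:main}}
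If $r_d(G)=|E|$ then equality holds in \eqref{eq:maxwell}. Otherwise Theorem \ref{thm:ineq} applies and gives $f_d(G)\leq0$, so $r_d(G)=dn-\binom{d+1}{2}$.
\qed

\subsection*{Proof of Theorem \ref{thm:global}}
Hendrickson \cite{Hen} showed that a globally rigid graph in $\R^d$ with at least $d+2$ vertices remains rigid when any edge is deleted. This gives necessity.

Conversely, if $|E|>dn-\binom{d+1}{2}$ then $r_d(G)<|E|$, and Theorem \ref{thm:ineq} gives $0\leq2f_d(G)\leq-k$. Hence $k=0$, and every generic realisation of $G$ in $\R^d$ has a stress matrix of rank $n-d-1$. Such a realisation is globally rigid by a theorem of Connelly \cite{Con}.
\qed

\section{Linearly-constrained frameworks}\label{sec:lin}

The degree hypothesis of Theorem \ref{thm:main} is preserved when edges are added. This will allow us to calculate the effect of pinning any set of vertices. We also need the following standard consequence of Rado's theorem on independent transversals \cite{Rado}.

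\begin{lem}\label{lem:rado}
Let $(U_e)_{e\in L}$ be a finite family of subspaces of a finite dimensional vector space $U$. We can choose vectors $u_e\in U_e$ which span $U$ if and only if $|L\sm J|\geq\codim\sum_{e\in J}U_e$ for all $J\subseteq L$.\qed
\end{lem}

\subsection*{Proof of Theorem \ref{thm:lin}}
Fix a generic $p:V\to\R^d$. Then $G$ has an infinitesimally rigid realisation if and only if $(G,p,q)$ is infinitesimally rigid for some $q$. Let $M$ be the space of infinitesimal motions of $(G-L,p)$, and let $\mu(X)$ be the dimension of the subspace of $M$ consisting of the motions which vanish on $X\subseteq V$.

For a loop $e$ at $v$, let $U_e\subseteq M^*$ consist of the functionals $\dot p\mapsto z\cdot\dot p_v$ with $z\in\R^d$. A suitable $q$ exists exactly when we can span $M^*$ by choosing one vector from each $U_e$. If $X$ is the set of vertices incident with $J\subseteq L$, then $\sum_{e\in J}U_e$ has codimension $\mu(X)$. Since $\mu$ is nonincreasing, Lemma \ref{lem:rado} shows that a suitable $q$ exists if and only if
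\begin{equation}\label{eq:loops}
\mbox{at least $\mu(X)$ loops are incident with $V\sm X$, for all $X\subseteq V$.}
\end{equation}

It remains to calculate $\mu(X)$. Put $j=|X|$ and let $G_X$ be obtained from $G-L$ by adding all missing edges within $X$. A motion in $M$ which vanishes on $X$ is a motion of $(G_X,p)$, and every motion of $(G_X,p)$ agrees on $X$ with an infinitesimal isometry of $\R^d$. Hence $\mu(X)$ is the sum of $f_d(G_X)$ and the dimension of the space of infinitesimal isometries which vanish on $p(X)$. This dimension is $\binom{d+1-j}{2}$ when $j\leq d+1$, and is zero otherwise.

If $j\geq d+2$ then $G_X$ contains $K_{d+2}$, so $r_d(G_X)<|E(G_X)|$. Theorem \ref{thm:main} then gives $f_d(G_X)=0$ and $\mu(X)=0$. Suppose that $j\leq d+1$, and let $c$ be the number of edges incident with $V\sm X$. Then $G_X$ has $\binom j2+c$ edges. Theorem \ref{thm:main} and the identity $\binom{d+1}{2}-\binom{d+1-j}{2}=dj-\binom j2$ give
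$$\mu(X)=\max\left\{d(n-j)-c,\ \tbinom{d+1-j}{2}\right\}.$$
Thus \eqref{eq:loops} is equivalent to (a) and (b).
\qed

\subsection*{Proof of Corollary \ref{cor:lin}}
The two inequalities are conditions (a) and (b) of Theorem \ref{thm:lin} for $G^\dmt$ and $X=\emptyset$. Suppose that they hold, and let $|X|=j\leq d+1$. Then (b) holds for $X$ since
$$\tbinom{d+1-j}{2}\leq\tfrac{d+1-j}{d+1}\tbinom{d+1}{2}\leq\tfrac{n-j}{n}\tbinom{d+1}{2}\leq(d-t)(n-j).$$
For (a) we need at least $t(n-j)$ edges to be incident with $V\sm X$. If $j\leq2t+1$ then this follows from $|E|\geq tn$, because $X$ induces at most $\binom j2\leq tj$ edges. If $j>2t+1$ then it follows from $\delta(G)\geq d>2t$.
\qed

\section{Random frameworks}\label{sec:random}

We will prove Theorem \ref{thm:random}. Recall that $r_d$ is the rank function of a matroid on $E(K_n)$. We identify spanning subgraphs of $K_n$ with their edge sets and write $\cl$ for closure in this matroid. A graph is rigid if and only if its closure is rigid.

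We follow \cite{LNPR,PP} in first showing that the closure of a random graph is large. To do this we combine the symmetry of the matroid with a sharp threshold theorem, as Kudekar et al.\ \cite{Kud} did for error correcting codes. The threshold theorem we need is due to Hatami.

\begin{thm}[{\cite[Corollary 2.10]{Hat}}]\label{thm:hatami}
For all $\gamma,\eta>0$ there is an integer $s$ with the following property. Let $\A$ be an increasing family of subsets of a finite set, let $R_z$ be a random subset containing each element independently with probability $z$, and put $\psi(z)=\bP(R_z\in\A)$. If $0<z<1$, $\psi(z)\geq\gamma$ and $z\psi'(z)\leq1/\gamma$, then $\bP(R_z\cup B\in\A)\geq1-\eta$ for some set $B$ with $|B|\leq s$.
\end{thm}

Here $z\psi'(z)$ controls the total influence, by the Margulis--Russo formula. The case $z>\frac12$ reduces to the usual setting $z\leq\frac12$ as follows. Replace each element by $j$ copies, each chosen with probability $z_0\leq\frac12$, where $1-(1-z_0)^j=z$, and regard an element as present when some copy is chosen. The bound on the derivative is preserved because $jz_0(1-z_0)^{j-1}\leq z$.

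\begin{lem}\label{lem:closure}
Put $N=\binom n2$ and fix $0<\gamma<\frac13$. Suppose that $\lambda n\to\infty$, $d\leq n-2$ and $dn-\binom{d+1}{2}\leq(1-3\gamma)\lambda N$. Then the expected number of edges of $K_n$ outside $\cl(G(n,\lambda))$ is $o(N)$.
\end{lem}

\begin{proof}
Let $\psi(z)$ be the probability that $e\in\cl(G(n,z)-e)$. By symmetry this does not depend on the edge $e$ of $K_n$. The edges of $G(n,z)$ which lie in none of its circuits form an independent set, and their expected number is $zN(1-\psi(z))$. Hence $z(1-\psi(z))\leq(1-3\gamma)\lambda$, and so $\psi(z)\geq\gamma$ whenever $z\geq(1-2\gamma)\lambda$. By the mean value theorem we may choose $z$ between $(1-2\gamma)\lambda$ and $(1-\gamma)\lambda$ such that $z\psi'(z)\leq1/\gamma$. Let $G_1=G(n,z)$.

Fix $\eta>0$. Theorem \ref{thm:hatami} gives a constant $s$ and a set $B\subseteq E(K_n)-e$ of at most $s$ edges such that $e\in\cl(G_1\cup B)$ with probability at least $1-\eta$. Each edge of $B$ has an end-vertex which is not on $e$. So, for large $n$, some set of $s$ vertices avoids $e$ and meets every edge of $B$.

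Now fix any set of $s$ vertices, let $B^*$ be the set of all edges of $K_n$ which meet it, and put $C=\cl(G_1\cup B^*)$. By symmetry, each edge of $K_n$ belongs to $C$ with probability at least $1-\eta$. We also have $r_d(C)-r_d(G_1)\leq|B^*|\leq sn$.

Let $G_2=G(n,\gamma\lambda)$ be independent of $G_1$, and condition on $G_1$. The edges $e\in C\cap G_2$ with $e\notin\cl(G_1\cup(G_2-e))$ are independent in the matroid obtained by contracting $G_1$, so there are at most $sn$ of them. Taking expectations over $G_2$ gives
$$\gamma\lambda\sum_{e\in C}\bP\big(e\notin\cl(G_1\cup(G_2-e))\big)\leq sn.$$
Hence the expected number of edges outside $\cl(G_1\cup G_2)$ is at most $\eta N+sn/(\gamma\lambda)=(\eta+o(1))N$. Since $z+\gamma\lambda\leq\lambda$, we can couple $G_1\cup G_2$ to be a subgraph of $G(n,\lambda)$. The lemma follows since $\eta$ was arbitrary.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:random}}
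Let $G=G(n,\lambda)$, $y=1-\sqrt{1-\lambda}$ and $y'=(1-\varepsilon/2)y$. Then $\lambda/2\leq y\leq\lambda$, so $d\leq(1-\varepsilon)\lambda n$, and $d+1\leq y'n$ for large $n$. We have $dn-\binom{d+1}{2}=N-\binom{n-d}{2}\leq(1-(1-y')^2)N$, and
$$\lambda-\big(1-(1-y')^2\big)=(y-y')(2-y-y')\geq\varepsilon^2y/4\geq\varepsilon^2\lambda/8.$$
Thus Lemma \ref{lem:closure} applies with $\gamma=\varepsilon^2/24$. Put $\beta=\varepsilon/12$. We claim that the following hold with high probability.
\begin{enumerate}
\item[(i)] At most $\beta^2n^2/2$ edges of $K_n$ lie outside $\cl(G)$.
\item[(ii)] $\delta(G)\geq(1-\varepsilon/2)\lambda n$.
\item[(iii)] Every nonempty $X\subseteq V$ with $|X|\leq\beta n$ induces fewer than $\varepsilon\lambda n|X|/4$ edges of $G$.
\end{enumerate}
Lemma \ref{lem:closure} and Markov's inequality give (i), and Chernoff's bound gives (ii). For (iii), let $1\leq j\leq\beta n$ and $i=\lceil\varepsilon\lambda nj/4\rceil$. The probability that some set of $j$ vertices induces at least $i$ edges is at most
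$$n^j\left(\frac{3j^2\lambda}{2i}\right)^i\leq n^j\left(\frac{6\beta}{\varepsilon}\right)^i\leq\big(n\,2^{-\varepsilon\lambda n/4}\big)^j,$$
and the sum of these bounds over $j$ tends to zero.

Suppose that (i)--(iii) hold and $n$ is large. Let $U$ be the set of vertices which are incident with at most $\beta n$ edges outside $\cl(G)$. By (i) we have $|U|\geq(1-\beta)n$, and hence $|U|-d\geq11\beta n$. The subgraph of $\cl(G)$ induced by $U$ therefore has minimum degree at least $|U|-1-\beta n\geq\frac{|U|+d}{2}-1$, and has at most $\binom{|U|-d}{2}$ non-adjacent pairs. It is rigid by Theorem \ref{thm:main}.

Let $U'\supseteq U$ be a maximal set which induces a rigid subgraph of $\cl(G)$, and put $X=V\sm U'$. Adding a vertex of degree at least $d$ preserves rigidity, so each vertex of $X$ has fewer than $d$ neighbours in $U'$. By (ii) it then has at least $\varepsilon\lambda n/2$ neighbours in $X$ in the graph $G$. Since $|X|\leq\beta n$, (iii) implies that $X=\emptyset$. Hence $\cl(G)$ is rigid, and so is $G$.
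\qed

\section{Concluding remarks}\label{sec:further}

\noindent 1. Theorem \ref{thm:ineq} also restricts the dependent graphs which lie below the degree threshold, and it can be tight for them. The `double banana' in $\R^3$ has $n=8$, $\delta=4$ and $f_3=1$. Its nonzero stress matrices have rank two, so $k=2$ and both sides of the inequality are equal to two.\\

\noindent 2. The argument of Section \ref{sec:bar} can be read as a statement about polynomials. Assign a generic linear form $\ell_v$ in $m$ variables to each vertex of a simple graph $H$ of maximum degree at most $\frac{m+1}{2}$. Then the products $\ell_u\ell_v$ with $uv\in E(H)$ are linearly independent or span all quadratic forms. Equivalently, the symmetric tensor matroid of \cite{BDGGL,JT} is uniform on $E(H)$.\\

\noindent 3. For fixed $\lambda$ with $\frac34<\lambda<1$ we have $1-\sqrt{1-\lambda}<2\lambda-1$. Theorem \ref{thm:main} then applies, with high probability, in every dimension $d\leq n-2$ for which $G(n,\lambda)$ has at least $dn-\binom{d+1}{2}$ edges. It therefore determines exactly the largest dimension in which $G(n,\lambda)$ is rigid. For smaller $\lambda$, Theorem \ref{thm:random} determines this dimension only asymptotically. We expect the exact statement to persist (compare \cite{PP}).

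\begin{con}
Fix $0<\lambda<1$. With high probability, for every $d\leq n-2$, the graph $G(n,\lambda)$ is rigid in $\R^d$ if and only if it has at least $dn-\binom{d+1}{2}$ edges.
\end{con}

\end{document}
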